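\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pol}{^{\triangleright}}
\newcommand{\hull}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title{Products of Determined Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological abelian group is called determined if all its dense subgroups have the same Pontryagin dual as the group itself. By a theorem of Au{\ss}enhofer and Chasco, metrizable abelian groups are determined. Comfort, Raczkowski and Trigos-Arrieta asked in 2001 whether finite products, and in particular squares, of determined groups are determined. We answer both questions negatively in ZFC.

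In fact, for a family of at most $\cc$ determined groups, the set of determined finite products is subject only to the obvious restriction of being closed under deleting factors, and every such set is realized by countable precompact groups. We also find a determined locally compact group of exponent $4$ whose product with the Cantor group is not determined. Finally, we show that if $G$ has a non-trivial character, then the least cardinal $\kappa$ such that $G^\kappa$ is not determined is at most $\omega_1$, and that all the values $1,2,\dots,\omega,\omega_1$ occur.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Let $G$ be a topological abelian group and $\widehat G$ its group of continuous characters with the compact-open topology. If $D$ is a dense subgroup of $G$, then the restriction mapping $\widehat G\to\widehat D$ is a continuous isomorphism. It need not be open, because $D$ may have far fewer compact subsets than $G$. Following Comfort, Raczkowski and Trigos-Arrieta \cite{CRT1,CRT2}, one says that $D$ \emph{determines} $G$ if this mapping is a topological isomorphism, and that $G$ is \emph{determined} if every dense subgroup determines it. The subject begins with the following result.

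\begin{theorem}[Au{\ss}enhofer \cite{Aus}, Chasco \cite{Cha}]\label{Th:AC}
Every metrizable abelian group is determined.
\end{theorem}

There are many non-metrizable determined groups. The examples in \cite{CRT1} include the groups $\Z$, $\Q$ and $\R$ with their Bohr topologies, and the locally compact groups without proper dense subgroups found by Rajagopalan and Subrahmanian \cite{RS}. On the other hand, it was shown in \cite{CRT1,CRT2} that a compact abelian group of weight at least $\cc$ is never determined. Hern\'andez, Macario and Trigos-Arrieta \cite{HMT} then proved that a compact abelian group is determined only if it is metrizable; another proof is due to Dikranjan and Shakhmatov \cite{DS10}. It is also shown in \cite{HMT} that $\R^{\omega_1}$ is not determined.

So uncountable products do not preserve the property, while countable products do preserve it among metrizable groups and among compact groups. These results leave open the case of finitely many general factors.

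\begin{question}[{\cite[Question 7.8]{CRT1}}]\label{Q:CRT}
In ZFC, or under additional axioms:
\begin{itemize}
\item[(i)] must a product of finitely many determined groups be determined?
\item[(ii)] must the square of a determined group be determined?
\end{itemize}
\end{question}

To the best of our knowledge, neither part has been answered. We show that both answers are negative. No additional axioms are used in this paper.

In Section \ref{Sec2} we describe all the possibilities for finite products. A direct factor of a determined group is determined, and Theorem \ref{Th:main} says that, for families of at most $\cc$ groups, there is no other restriction. In particular, for each $n\geq1$ there is a countable precompact group $G$ such that $G^n$ is determined and $G^{n+1}$ is not.

In Section \ref{Sec3} we show that the answer to (i) remains negative for locally compact groups, even when one of the two factors is compact and metrizable (Theorem \ref{Th:lca}). We also prove that the discrete groups are the only locally compact abelian groups whose product with every determined group is determined (Theorem \ref{Th:discrete}).

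In Section \ref{Sec4} we show that a product of uncountably many groups with non-trivial duals is never determined. Together with the preceding examples, this gives the complete list of cardinals at which the powers of a group can first fail to be determined (Corollary \ref{Coro:delta}).

Our main tool for precompact groups is the Comfort--Ross duality, which turns Question \ref{Q:CRT} into a problem about rational subspaces of the field of $p$-adic numbers.

\subsection{Notation and Terminology}

All groups are abelian and written additively, and all topological groups are Hausdorff. We write $\T=\R/\Z$, and $\T_+$ is the image of $[-1/4,1/4]$ in $\T$. Note that $\T_+$ contains no non-trivial subgroup. A \emph{character} is a continuous homomorphism into $\T$. The characters of a dense subgroup are identified with their extensions to the whole group.

The subgroup generated by a set $A$ is $\hull A$. For a group $A$ and a set $I$, we denote by $A^{(I)}$ the subgroup of $A^I$ consisting of the elements with finite support. The letter $p$ stands for a fixed prime. We use $\Z(n)$ for the cyclic group of order $n$, $\Z_p$ for the ring of $p$-adic integers and $\Q_p$ for its field of fractions. The cardinality of the continuum is $\cc$.

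For a subset $A$ of a topological group $G$, the \emph{polar} of $A$ is
$$A\pol=\{\chi\in\widehat G:\chi(A)\subseteq\T_+\}.$$

We need three classical facts. For (a) see \cite[Remarks 1.2]{CRT1}. For locally compact groups (b) can be found in \cite{HR}, and the precompact case follows by passing to the completion. Item (c) is the theorem of Comfort and Ross \cite{CR}.

\begin{fact}\label{Fact}
\leavevmode
\begin{itemize}
\item[(a)] The polars of the compact subsets of $G$ form a base at $0$ in $\widehat G$. Hence a dense subgroup $D$ determines $G$ if and only if for every compact $K\subseteq G$ there is a compact $C\subseteq D$ with $C\pol\subseteq K\pol$.
\item[(b)] If $G$ is precompact or locally compact, $N$ is a closed subgroup of $G$ and $x\in G\setminus N$, then some character of $G$ vanishes on $N$ but not at $x$.
\item[(c)] Let $S$ be a subgroup of $\Hom(A,\T)$ separating the points of an abstract group $A$. The coarsest topology on $A$ making all members of $S$ continuous is a precompact group topology, and its characters are exactly the members of $S$.
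\end{itemize}
\end{fact}

\subsection{Elementary Properties of Determined Groups}

A group is trivially determined if it has no proper dense subgroup, or if it has no non-trivial character. We record three more observations. The third is a variant of \cite[Lemma 4.1]{CRT1}.

\begin{lemma}\label{Le:basic}
Let $G$ and $H$ be topological groups.
\begin{itemize}
\item[(i)] If $G\times H$ is determined, then so is $G$.
\item[(ii)] If $G$ has a determined open subgroup, then $G$ is determined.
\item[(iii)] Suppose that $G$ is precompact or locally compact and that $D$ determines $G$. Then every compact $K\subseteq G$ is contained in $\overline{\hull C}$ for some compact $C\subseteq D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $D$ be a dense subgroup of $G$, let $K\subseteq G$ be compact, and let $\pi:G\times H\to G$ be the projection. There is a compact $C\subseteq D\times H$ with $C\pol\subseteq(K\times\{0\})\pol$. If $\chi\in\pi(C)\pol$, then $\chi\circ\pi\in C\pol$, and so $\chi\in K\pol$.

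(ii) Let $U$ be a determined open subgroup, $D$ a dense subgroup and $K$ a compact subset of $G$. Since $G=D+U$ and $U$ is also closed, $K\subseteq F+K'$ for some finite $F\subseteq D$ and some compact $K'\subseteq U$. Write $2A=\{2a:a\in A\}$. As $D\cap U$ is dense in $U$, there is a compact $C'\subseteq D\cap U$ with $(C')\pol\subseteq(K'\cup2K')\pol$ in $\widehat U$. Put $C=C'\cup F\cup2F$ and let $\chi\in C\pol$. For $a\in F\cup K'$, both $\chi(a)$ and $2\chi(a)$ lie in $\T_+$, so $\chi(a)$ lies in the image of $[-1/8,1/8]$. Thus $\chi\in K\pol$.

(iii) Take a compact $C\subseteq D$ with $C\pol\subseteq K\pol$. If a character $\chi$ vanishes on $C$, then all its multiples belong to $K\pol$, so $\chi$ vanishes on $K$. Now apply Fact \ref{Fact} (b).
\end{proof}

\section{Finite Products of Precompact Groups}\label{Sec2}

Let $I$ be a non-empty set. A \emph{multi-index} is a function $m:I\to\omega$ with finite support, and multi-indices are ordered pointwise. For a family $\{G_i:i\in I\}$ of topological groups we put
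$$G^m=\prod_{i\in I}G_i^{m(i)}.$$
Call a set $\Delta$ of multi-indices \emph{admissible} if it contains the characteristic function of every singleton, and $m'\leq m\in\Delta$ implies $m'\in\Delta$. If all the groups $G_i$ are determined, then the set of all $m$ such that $G^m$ is determined is admissible, by Lemma \ref{Le:basic} (i). We shall prove the converse.

Let $P=\Z(p^\infty)\subseteq\T$ be the Pr\"ufer group. Recall that $\Hom(P,\T)=\Hom(P,P)=\Z_p$. So the homomorphisms $P^n\to\T$ are the mappings $x\mapsto\sum_j\xi_jx_j$ with $\xi=(\xi_1,\dots,\xi_n)\in\Z_p^n$, and we identify such a homomorphism with $\xi$.

Let $V$ be a non-zero $\Q$-linear subspace of $\Q_p$. Then $V$ contains a unit of $\Z_p$, so $V\cap\Z_p$ separates the points of $P$. We denote by $P_V$ the group $P$ with the precompact topology generated by $V\cap\Z_p$. By Fact \ref{Fact} (c), the characters of $P_V$ are exactly the elements of $V\cap\Z_p$.

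\begin{lemma}\label{Le:dense}
Let $V_1,\dots,V_n$ be non-zero $\Q$-linear subspaces of $\Q_p$ and $X=P_{V_1}\times\dots\times P_{V_n}$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ has no proper dense subgroup;
\item[(b)] for every $\xi\in\Q_p^n$ there is a non-zero $\lambda\in\Q_p$ such that $\lambda\xi_j\in V_j$ for all $j\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
An element $\xi\in\Z_p^n$ is continuous on $X$ if and only if $\xi_j\in V_j$ for all $j$. Note also that the relations in (b) are not affected when $\xi$ or $\lambda$ is multiplied by a power of $p$.

(b) $\Rightarrow$ (a). Let $D$ be a proper subgroup of $X$. Some non-zero $\xi\in\Z_p^n$ vanishes on $D$. Take $\lambda$ as in (b), with $\lambda\in\Z_p$. Then $\lambda\xi$ is a non-zero character of $X$ vanishing on $D$, so $D$ is not dense.

(a) $\Rightarrow$ (b). We may assume that $0\neq\xi\in\Z_p^n$. The image of $\xi$ is a non-zero divisible subgroup of $P$, so it equals $P$. By (a) and Fact \ref{Fact} (b), some non-zero character $\eta$ of $X$ vanishes on the proper subgroup $\ker\xi$. Then $\eta$ factors through $\xi$, that is, $\eta=\lambda\xi$ for a non-zero $\lambda\in\Z_p$. The continuity of $\eta$ gives $\lambda\xi_j\in V_j$ for all $j$.
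\end{proof}

\begin{remark}
Lemma \ref{Le:dense} is the dual form of a familiar test for the minimality of products of dense subgroups of $\Z_p$. That test underlies Do\"{\i}tchinov's example of a minimal group with a non-minimal square \cite{Doi} and the later work on powers of minimal groups \cite{DPS,DS93}. A proper dense subgroup is not enough for our purpose, however. For instance, if $V$ is countable, then $P_V$ is metrizable and all its finite powers are determined. We need subspaces which violate (b) in the prescribed cases and yet are large enough to destroy all non-trivial convergent sequences.
\end{remark}

The next lemma is contained in \cite[Lemma 3.10]{CTW}. We include the short proof.

\begin{lemma}\label{Le:seq}
For every sequence $(x_k)_{k\in\omega}$ of non-zero elements of $P$, there are $\cc$ many $t\in\Z_p$ such that $(tx_k)$ does not converge to $0$ in $\T$.
\end{lemma}

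\begin{proof}
Each function $t\mapsto\exp(2\pi i\,tx_k)$ has Haar integral $0$ over $\Z_p$. By the dominated convergence theorem, the subgroup $\{t\in\Z_p:tx_k\to0\}$ is therefore proper. The complement of a proper subgroup of $\Z_p$ has cardinality $\cc$.
\end{proof}

\begin{theorem}\label{Th:main}
Let $1\leq|I|\leq\cc$ and let $\Delta$ be an admissible set of multi-indices on $I$. There are precompact groups $G_i$ $(i\in I)$, all algebraically isomorphic to $\Z(p^\infty)$, such that:
\begin{itemize}
\item[(i)] every compact subset of each $G_i$ is finite;
\item[(ii)] if $m\in\Delta$, then $G^m$ has no proper dense subgroup, and so is determined;
\item[(iii)] if $m\notin\Delta$, then $G^m$ is not determined.
\end{itemize}
\end{theorem}

\begin{proof}
For a multi-index $m$, let $J(m)=\{(i,j):i\in I,\ j<m(i)\}$. This finite set indexes the factors of $G^m$. We consider \emph{tasks} of two kinds:
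\begin{itemize}
\item[(A)] pairs $(m,\xi)$, where $m\in\Delta$ and $\xi=(\xi_{i,j})\in\Q_p^{J(m)}$;
\item[(B)] pairs $(i,(x_k))$, where $i\in I$ and $(x_k)$ is a sequence of non-zero elements of $P$.
\end{itemize}
There are exactly $\cc$ tasks. Enumerate them as $\{T_\alpha:\alpha<\cc\}$.

To each $\alpha$ we attach finite-dimensional $\Q$-linear subspaces $W_{\alpha,i}$ $(i\in I)$ of $\Q_p$. If $T_\alpha=(m,\xi)$ is of kind (A), then $W_{\alpha,i}$ is the span of $\{\xi_{i,j}:j<m(i)\}$. If $T_\alpha=(i,(x_k))$ is of kind (B), then $W_{\alpha,i}=\Q$ and $W_{\alpha,i'}=\{0\}$ for $i'\neq i$. Since $\Delta$ is admissible, in both cases
\begin{equation}\label{e:dim}
(\dim_\Q W_{\alpha,i})_{i\in I}\in\Delta.
\end{equation}

Fix $\zeta\in\Q_p$ transcendental over $\Q$. We choose elements $t_\alpha\in\Z_p$ by recursion on $\alpha<\cc$. Let $F_\alpha$ be the subfield of $\Q_p$ generated by $\zeta$, by the elements $t_\beta$ with $\beta<\alpha$, and by the spaces $W_{\beta,i}$ with $\beta\leq\alpha$ and $i\in I$. Each $\beta$ contributes only finitely many generators, so $|F_\alpha|\leq|\alpha|+\omega<\cc$. Choose
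$$t_\alpha\in\Z_p\setminus F_\alpha.$$
If $T_\alpha=(i,(x_k))$ is of kind (B), we require in addition that $(t_\alpha x_k)$ does not converge to $0$ in $\T$. This is possible by Lemma \ref{Le:seq}. Now put
$$V_i=\sum_{\alpha<\cc}t_\alpha W_{\alpha,i}\qquad\mbox{and}\qquad G_i=P_{V_i}.$$
The tasks of kind (B) ensure that $V_i\neq\{0\}$.

\medskip
\noindent\textbf{Claim 1.} Every compact subset of $G_i$ is finite.

\begin{proof}[Proof of Claim 1]
A countably infinite compact Hausdorff space contains a non-trivial convergent sequence. So if the claim fails, then some sequence $(x_k)$ of non-zero elements converges to $0$ in $G_i$. Take $\alpha$ with $T_\alpha=(i,(x_k))$. Then $t_\alpha\in V_i\cap\Z_p$ is a character of $G_i$, but $(t_\alpha x_k)$ does not converge to $0$. This is a contradiction.
\end{proof}

\noindent\textbf{Claim 2.} If $m\in\Delta$, then $G^m$ has no proper dense subgroup.

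\begin{proof}[Proof of Claim 2]
Given $\xi\in\Q_p^{J(m)}$, take $\alpha$ with $T_\alpha=(m,\xi)$. Then $t_\alpha\neq0$ and $t_\alpha\xi_{i,j}\in V_i$ for all $(i,j)\in J(m)$. So Lemma \ref{Le:dense} applies.
\end{proof}

\noindent\textbf{Claim 3.} If $m\notin\Delta$, then $G^m$ has a proper dense subgroup.

\begin{proof}[Proof of Claim 3]
Note that $J(m)\neq\varnothing$, since $0\in\Delta$. Suppose that the claim fails. Applying Lemma \ref{Le:dense} to $\xi_{i,j}=\zeta^j$, we find $\lambda\neq0$ such that $\lambda\zeta^j\in V_i$ for all $(i,j)\in J(m)$. Write each of these elements as a finite sum
$$\lambda\zeta^j=\sum_\beta t_\beta w_{\beta,i,j},\qquad w_{\beta,i,j}\in W_{\beta,i}.$$
Let $\alpha$ be the largest ordinal such that $w_{\alpha,i,j}\neq0$ for some $(i,j)\in J(m)$. The terms with $\beta<\alpha$ belong to $F_\alpha$, and so does $\zeta$. Therefore, for every $(i,j)\in J(m)$,
$$\lambda=t_\alpha\cdot w_{\alpha,i,j}\zeta^{-j}+u_{i,j},\qquad\mbox{where } w_{\alpha,i,j}\zeta^{-j}\in F_\alpha\mbox{ and }u_{i,j}\in F_\alpha.$$
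Since $t_\alpha\notin F_\alpha$, the elements $1$ and $t_\alpha$ are linearly independent over $F_\alpha$. Hence the coefficient $\mu=w_{\alpha,i,j}\zeta^{-j}$ does not depend on $(i,j)$, and $\mu\neq0$ by the choice of $\alpha$.

It follows that $W_{\alpha,i}$ contains $\mu\zeta^j$ for all $j<m(i)$. These elements are linearly independent over $\Q$, so $m(i)\leq\dim_\Q W_{\alpha,i}$ for every $i\in I$. By \eqref{e:dim} we get $m\in\Delta$, a contradiction.
\end{proof}

It remains to prove (iii). Let $m\notin\Delta$ and let $D$ be a proper dense subgroup of $G^m$. By Claim 1, every compact subset $C$ of $D$ is finite. As $D$ is torsion, $\hull C$ is finite too, and so $\overline{\hull C}\subseteq D$. Applying Lemma \ref{Le:basic} (iii) to a point of $G^m\setminus D$, we see that $D$ does not determine $G^m$.
\end{proof}

Taking a singleton for $I$ and $\Delta=\{0,1,\dots,n\}$, we obtain a negative answer to both parts of Question \ref{Q:CRT}.

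\begin{corollary}\label{Coro:n}
For every integer $n\geq1$ there is a countable precompact group $G$ such that $G,G^2,\dots,G^n$ are determined and $G^{n+1}$ is not.
\end{corollary}

The same groups behave badly with respect to the circle.

\begin{corollary}\label{Coro:T}
There is a countable precompact determined group $G$ such that $G\times\T$ is not determined.
\end{corollary}

\begin{proof}
Let $G=P_V$ be the group constructed for Corollary \ref{Coro:n} with $n=1$. By Lemma \ref{Le:dense} we have $V\neq\Q_p$, so there is $t\in\Z_p\setminus V$. Let $D=\{(x,tx):x\in P\}\subseteq G\times\T$. A character $(s,k)\in(V\cap\Z_p)\times\Z$ of $G\times\T$ vanishes on $D$ only if $s+kt=0$, and this forces $k=0$ and $s=0$. Thus $D$ is a proper dense subgroup. It is torsion, and its compact subsets are finite because it projects injectively into $G$. By Lemma \ref{Le:basic} (iii), $D$ does not determine $G\times\T$.
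\end{proof}

\section{Products of Locally Compact Groups}\label{Sec3}

A locally compact group without infinite compact subsets is discrete. So the method of Section \ref{Sec2} does not apply here, and we need another reason for a non-metrizable group to be determined. We shall use groups in which one suitable compact set lies in all dense subgroups.

\subsection{A counterexample of exponent $p^2$}

Let $A=\Z(p^2)$ and $B=pA\cong\Z(p)$. For a set $I$, consider the local direct product
$$L_I=\{x\in A^I:x(i)\in B\mbox{ for all but finitely many }i\in I\},$$
in which the compact group $B^I$ is an open subgroup. The group $L_I$ is locally compact, its coordinate projections are continuous, and $A^{(I)}$ is dense in it. Clearly $(L_I)^n\cong L_{I\times n}$ for every integer $n\geq1$.

The following proof uses the compact generating set of $B^I$ that also accounts for the fact that $B^{(I)}$ determines $B^I$ (compare \cite[Corollary 3.11]{CRT1}).

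\begin{proposition}\label{Prop:L}
The group $L_I$ is determined for every set $I$.
\end{proposition}

\begin{proof}
Let $D$ be a dense subgroup of $L_I$. Since $B^I$ is open, $L_I=D+B^I$. Multiplying by $p$, we get
$$B^{(I)}=pL_I=pD\subseteq D.$$
Let $C_0$ be the set of all elements of $B^I$ with at most one non-zero coordinate. It is closed in $B^I$, so it is a compact subset of $D$. It is also a union of subgroups which together generate a dense subgroup of $B^I$. Hence every character in $C_0\pol$ vanishes on $B^I$.

If $K\subseteq L_I$ is compact, then $K\subseteq F+B^I$ for some finite $F\subseteq D$. Therefore $(C_0\cup F)\pol\subseteq K\pol$.
\end{proof}

\begin{theorem}\label{Th:lca}
The locally compact group $L_\cc$ and the compact metrizable group $\Z(p)^\omega$ are determined, but their product is not.
\end{theorem}

\begin{proof}
The two factors are determined by Proposition \ref{Prop:L} and Theorem \ref{Th:AC}. Let $H=B^\omega$ and $S=B^{(\omega)}$. We regard $S$ as a vector space over the field with $p$ elements. The set $I=\Hom(S,B)$ of all abstract homomorphisms has cardinality $\cc$, so we may work with $L_I$ in place of $L_\cc$. Define a homomorphism $\psi:S\to B^I$ by $\psi(a)(f)=f(a)$, and let
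$$D=\{(a,\psi(a)+e):a\in S,\ e\in A^{(I)}\}\subseteq H\times L_I.$$
This subgroup contains $\{0\}\times A^{(I)}$ and projects onto $S$, so it is dense. Let $\pi:H\times L_I\to H$ be the projection.

\medskip
\noindent\textbf{Claim.} The set $\pi(C)$ is finite for every compact $C\subseteq D$.

\begin{proof}[Proof of Claim]
Otherwise there are points $z_k=(a_k,\psi(a_k)+e_k)\in C$ $(k\in\omega)$ such that the elements $a_k$ are linearly independent. Let $z=(a,\psi(a)+e)\in C$ be a cluster point of the sequence $(z_{2k})_{k\in\omega}$. Choose $k_0$ so large that
$$\hull a\cap\hull{a_k:k\geq k_0}=\{0\},$$
and fix a non-zero $b\in B$. Consider the homomorphisms $f\in I$ such that
$$f(a)=0\qquad\mbox{and}\qquad f(a_k)=b\ \mbox{ for all even }k\geq k_0.$$
There are uncountably many of them, since the values $f(a_k)$ for odd $k\geq k_0$ can be prescribed arbitrarily. So we can choose such an $f$ outside the countable union of the supports of $e$ and of all the $e_k$.

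The $f$-th coordinate of the second component of $z_k$ is then $b$ for all even $k\geq k_0$, while that of $z$ is $0$. This coordinate is a continuous function into the discrete group $A$, so $z$ is not a cluster point of $(z_{2k})$, a contradiction.
\end{proof}

By the Claim, every compact $C\subseteq D$ is contained in the closed subgroup $\hull{\pi(C)}\times L_I$, where $\hull{\pi(C)}$ is finite. Hence $\overline{\hull C}$ does not contain the compact set $H\times\{0\}$. By Lemma \ref{Le:basic} (iii), $D$ does not determine $H\times L_I$.
\end{proof}

\begin{corollary}\label{Coro:omega}
All finite powers of the locally compact group $G=L_\cc\times\Z(p)$ are determined, but $G^\omega$ is not.
\end{corollary}

\begin{proof}
For $1\leq n<\omega$, the group $G^n$ has an open subgroup topologically isomorphic to $L_\cc$, so it is determined by Lemma \ref{Le:basic} (ii). On the other hand, $L_\cc\times\Z(p)^\omega$ is a direct factor of $G^\omega$. Now apply Theorem \ref{Th:lca} and Lemma \ref{Le:basic} (i).
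\end{proof}

\subsection{Factors which preserve determined groups}

Corollary \ref{Coro:T} and Theorem \ref{Th:lca} show that multiplication by $\T$ or by $\Z(p)^\omega$ can destroy the property of being determined. If the other factor is allowed to be an arbitrary determined group, the same is true for every non-discrete locally compact group. The proof uses the group of step functions of Hartman and Mycielski \cite{HM} and the well-known fact that it has no non-trivial characters.

\begin{theorem}\label{Th:discrete}
A locally compact group $H$ is discrete if and only if $H\times G$ is determined for every determined group $G$.
\end{theorem}

\begin{proof}
The necessity follows from Lemma \ref{Le:basic} (ii). Assume now that $H\times G$ is determined for every determined $G$.

Let $M$ be the group of all functions $[0,1)\to H$ that are constant on each member of some finite partition of $[0,1)$ into intervals of the form $[r,s)$. Define the distance between $f$ and $g$ to be the Lebesgue measure of $\{t:f(t)\neq g(t)\}$. This is an invariant metric on $M$, and distinct constant functions are at distance $1$. For $j<n$, the functions vanishing outside $[j/n,(j+1)/n)$ form a subgroup of diameter at most $1/n$, and these $n$ subgroups generate $M$. Any given character of $M$ maps all of them into $\T_+$ when $n$ is large. So $\widehat M$ is trivial.

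For $h\in H$, let $\tilde h\in M^{\omega_1}$ be the point all of whose coordinates equal the constant function $h$. Put $E=M^{(\omega_1)}$, and let $G=E+\{\tilde h:h\in H\}$ carry the topology inherited from $M^{\omega_1}$. The dense subgroup $E$ is generated by copies of $M$. Thus $\widehat G$ is trivial and $G$ is determined. Consequently the dense subgroup
$$D=\{(h,\tilde h+e):h\in H,\ e\in E\}$$
determines $H\times G$.

Every compact $C\subseteq D$ has a finite projection to $H$. Indeed, suppose that $C$ contains points $(h_k,\tilde h_k+e_k)$ $(k\in\omega)$ with the $h_k$ pairwise distinct, and let $(h,\tilde h+e)\in C$ be a cluster point of this sequence. Look at a coordinate $\alpha<\omega_1$ outside the supports of $e$ and of all the $e_k$. We find that the constant function $h$ is a cluster point in $M$ of a sequence of pairwise distinct constant functions, which is impossible.

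Let $K\subseteq H$ be compact. Choose a compact $C\subseteq D$ with $C\pol\subseteq(K\times\{0\})\pol$, and let $F$ be the projection of $C$ to $H$. Then $F$ is finite and $F\pol\subseteq K\pol$ in $\widehat H$. Hence the topology of $\widehat H$ is that of pointwise convergence, and so $\widehat H$ is precompact. Being locally compact, $\widehat H$ is compact. By Pontryagin duality, $H$ is discrete.
\end{proof}

\section{Infinite Products and Critical Powers}\label{Sec4}

For compact factors and for powers of $\R$, the next theorem is contained in \cite{HMT}. The last step of the proof, which produces a character that is small on a given compact set of small weight, follows the idea used for compact groups in \cite{DS10}.

\begin{theorem}\label{Th:unc}
If uncountably many of the groups $G_i$ $(i\in I)$ have a non-trivial character, then $\prod_{i\in I}G_i$ is not determined.
\end{theorem}

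\begin{proof}
By Lemma \ref{Le:basic} (i), we are free to pass to subproducts. So we assume that $I=\omega_1$ and that each $G_\alpha$ has a non-trivial character $\chi_\alpha$. Put $Q_\alpha=\chi_\alpha(G_\alpha)$. Since $\T$ has only countably many finite subgroups, we may further assume that one of the following holds:
\begin{itemize}
\item[(1)] all $Q_\alpha$ are cyclic of the same finite order $n$;
\item[(2)] all $Q_\alpha$ are infinite.
\end{itemize}
For $k<\omega$ choose $q_k\in Q_k$, of order $n$ in case (1), and of order greater than $k$ (possibly infinite) in case (2). In both cases, an integer $r$ such that $rq_k=0$ for infinitely many $k$ annihilates the whole group $Q=\prod_{\alpha<\omega_1}Q_\alpha$.

\medskip
\noindent\textbf{Claim.} There is a subgroup $Y$ of $Q$ which projects onto every finite subproduct and projects injectively into $\prod_{k<\omega}Q_k$.

\begin{proof}[Proof of Claim]
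Let $\{(F_\gamma,a_\gamma):\gamma<\cc\}$ list, possibly with repetitions, all pairs $(F,a)$ with $F\subseteq\omega_1$ finite and $a\in\prod_{\alpha\in F}Q_\alpha$. Let $\{A_\gamma:\gamma<\cc\}$ be a family of infinite subsets of $\omega$ with pairwise finite intersections. Define $y_\gamma\in Q$ by
$$y_\gamma(\alpha)=\begin{cases}a_\gamma(\alpha)&\mbox{if }\alpha\in F_\gamma,\\ q_\alpha&\mbox{if }\alpha\in A_\gamma\setminus F_\gamma,\\ 0&\mbox{otherwise.}\end{cases}$$
The subgroup $Y=\hull{y_\gamma:\gamma<\cc}$ projects onto every finite subproduct. Suppose that a finite sum $y=\sum_\gamma r_\gamma y_\gamma$ vanishes on $\omega$. For each $\gamma$ occurring in the sum, $y(k)=r_\gamma q_k$ for all but finitely many $k\in A_\gamma$. So each $r_\gamma$ annihilates $Q$, and $y=0$.
\end{proof}

Let $G=\prod_{\alpha<\omega_1}G_\alpha$, and let $\Phi:G\to Q\subseteq\T^{\omega_1}$ be the product of the characters $\chi_\alpha$. The subgroup $D=\Phi^{-1}(Y)$ projects onto every finite subproduct of $G$, so it is dense. Choose $g_\alpha\in G_\alpha$ with $\chi_\alpha(g_\alpha)\notin\T_+$, and regard $g_\alpha$ as an element of $G$ supported at $\alpha$. The set $K=\{0\}\cup\{g_\alpha:\alpha<\omega_1\}$ is compact, because every neighborhood of $0$ contains all but finitely many of its points.

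Let $C$ be any non-empty compact subset of $D$. The compact set $\Phi(C)\subseteq Y$ admits a continuous injection into $\T^\omega$, so it is metrizable. Hence the space of continuous mappings $\Phi(C)\to\T$ is separable in the uniform metric. It follows that for some $\alpha\neq\beta$, the $\alpha$-th and the $\beta$-th coordinate functions are at distance at most $1/4$ on $\Phi(C)$. The character
$$\chi(x)=\chi_\alpha(x(\alpha))-\chi_\beta(x(\beta))$$
of $G$ then belongs to $C\pol$. But $\chi(g_\alpha)=\chi_\alpha(g_\alpha)\notin\T_+$, so $\chi\notin K\pol$. By Fact \ref{Fact} (a), $D$ does not determine $G$.
\end{proof}

Corollary \ref{Coro:omega} shows that a countable product need not be determined even if all its finite subproducts are. This does not happen for the groups of Section \ref{Sec2}.

\begin{proposition}\label{Prop:count}
Suppose that the groups $G_n$ $(n\in\omega)$ have no infinite compact subsets and that no finite subproduct of $G=\prod_{n\in\omega}G_n$ has a proper dense subgroup. Then $G$ is determined.
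\end{proposition}

\begin{proof}
Let $M$ be the group $G$ with the product of the discrete topologies, and let $D$ be a dense subgroup of $G$. By the assumption, $D$ projects onto every finite subproduct, so it is dense in the metrizable group $M$. A compact set $K\subseteq G$ is contained in a product $K'$ of finite sets, and $K'$ is compact in $M$. By Theorem \ref{Th:AC}, there is a set $C\subseteq D$, compact in $M$, such that $C\pol\subseteq(K')\pol$ in $\widehat M$. The identity mapping $M\to G$ is continuous. So $C$ is compact in $G$, and $C\pol\subseteq K\pol$ in $\widehat G$.
\end{proof}

Thus an arbitrary product of copies of the groups $G_i$ from Theorem \ref{Th:main} is determined if and only if it has at most countably many factors and the multi-indices of all its finite subproducts belong to $\Delta$.

For a topological group $G$, let $\delta(G)$ be the least cardinal $\kappa\geq1$ such that $G^\kappa$ is not determined, if there is one. By Lemma \ref{Le:basic} (i), no power $G^\tau$ with $\tau\geq\delta(G)$ is determined.

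\begin{corollary}\label{Coro:delta}
If $\widehat G$ is trivial, then all powers of $G$ are determined. Otherwise $\delta(G)$ exists and $\delta(G)\leq\omega_1$. Every cardinal $\kappa$ with $1\leq\kappa\leq\omega_1$ equals $\delta(G)$ for some group $G$ which is precompact or locally compact.
\end{corollary}

\begin{proof}
If $\widehat G$ is trivial, then so is the dual of $G^\tau$, because $G^{(\tau)}$ is dense in $G^\tau$. The second assertion follows from Theorem \ref{Th:unc}. The same theorem, together with Theorem \ref{Th:AC}, gives $\delta(\T^{\omega_1})=1$ and $\delta(\T)=\omega_1$. The finite values $\kappa\geq2$ are provided by Corollary \ref{Coro:n}, and the value $\omega$ by Corollary \ref{Coro:omega}.
\end{proof}

\section{Comments and Problems}\label{Sec5}

Our counterexamples to Question \ref{Q:CRT} (ii) are countable and precompact, hence incomplete. The two locally compact groups in Theorem \ref{Th:lca} play different roles, and each of them has all finite powers determined. So we do not know the answer to the following question.

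\begin{question}
Is there a determined locally compact group whose square is not determined?
\end{question}

If $I$ is countable, then $L_I\times\Z(p)^\omega$ is metrizable, and so it is determined. By Theorem \ref{Th:lca}, it is not determined when $|I|=\cc$.

\begin{question}
What is the least cardinality of a set $I$ such that $L_I\times\Z(p)^\omega$ is not determined?
\end{question}

Finally, the group $G$ used in the proof of Theorem \ref{Th:discrete} has no non-trivial characters. For $H=\T$ and $H=\Z(p)^\omega$, we were able to replace it by a group whose characters separate points.

\begin{question}
Let $H$ be a non-discrete locally compact group. Is there a determined group $G$, whose characters separate points, such that $H\times G$ is not determined?
\end{question}

\end{document}
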